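\documentclass[notitlepage]{scrartcl}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\whp}{\textbf{whp}}

\title{Supercritical Site Percolation Without Global Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study site percolation with $p=\Theta(1/d)$ on $n$-vertex graphs of maximum degree $d=o(n)$. We prove that there is a unique giant component, and that all other components have size $O(\log(n/d))$, under two conditions: sets of size $O(d)$ have edge expansion $h$ with $p(h+1)\ge 1+\epsilon$, and every set $U$ of at most $n/2$ vertices has $\Omega(d\min\{|U|,Md\log(n/d)\})$ boundary edges, where $M$ is a large constant. The threshold $1/(h+1)$ and the order $d^2\log(n/d)$ are best possible. This settles a conjecture of Diskin, Krivelevich and Markbreit: their predicted scale $d^2\log n$ is the right one, although the quantifiers in the conjecture have to be corrected. When small sets expand almost perfectly, we determine the sizes of the two largest components asymptotically. We also obtain the analogous theorem for bond percolation.
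\end{abstract}

\section{Introduction and Main Results}

Let $G=(V,E)$ be a graph and let $p\in[0,1]$. In \textit{site percolation}, every vertex is \textit{open} independently with probability $p$, and one studies the graph $G[V_p]$ induced by the set $V_p$ of open vertices. In \textit{bond percolation} the edges are sampled instead, giving a random graph $G_p$. We write $L_1$ and $L_2$ for the largest and second-largest components of the percolated graph.

For $\lambda\ge0$, let $y(\lambda)$ be the largest solution of $1-y=e^{-\lambda y}$. It is the survival probability of a Poisson$(\lambda)$ branching process. Erd\H os and R\'enyi \cite{ER} proved that for fixed $\lambda>1$, the random graph $G_{n,\lambda/n}$ \whp\footnote{With probability tending to one as $n\to\infty$.} satisfies
\[
|L_1|=(1+o(1))y(\lambda)n\qquad\text{and}\qquad |L_2|=(1+o(1))\frac{\log n}{\lambda-1-\log\lambda}.
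\]
Diskin and Krivelevich \cite{DK1,DK2} gave expansion conditions under which bond percolation on a regular graph likewise has one giant component, with all the others logarithmic. Weaker conditions, which give a unique giant but no logarithmic bound, appear in \cite{DEKK,DKKM}.

For site percolation on a $d$-regular graph, the natural prediction is $|L_1|\sim xn$ and $|L_2|=O(\log(n/d))$. Here $x=x(d,p)$ is the probability that the root of the infinite $d$-regular tree lies in an infinite open cluster, so $x=(y(pd)+o(1))p$ when $d\to\infty$. This behavior is called the Erd\H os-R\'enyi component phenomenon (ERCP). It was first studied for the hypercube \cite{BKL,DKcube} and for pseudo-random graphs \cite{K16,DKpseudo}.

The closest earlier work is that of Diskin, Krivelevich and Markbreit \cite{DKM}. Their main theorem concerns $d$-regular graphs with $d\to\infty$ and $p=\frac{1+\epsilon}{d}$, where $\epsilon$ is small. It gives a unique giant, and $|L_2|\le\frac{100}{\epsilon^2}\log n$, assuming that:
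\begin{enumerate}[(P\arabic*)]
\item $e(U,U^c)\ge c_1|U|$ whenever $|U|\le n/2$;
\item $|N(U)|\ge c_2d|U|$ whenever $|U|\le c_3\log n$;
\item $e(U,U^c)\ge(1-\alpha)d|U|$ whenever $|U|\le 4d^6\log^Cn$, where $\alpha=\epsilon^2/1000$.
\end{enumerate}
(A weaker form of (P2) is allowed at the price of a higher power of $d$ in (P3).) They showed that the range in (P3) must be at least of order $d^2\log n$. They conjectured \cite[Conjecture 7.1]{DKM} that this order suffices for ERCP, for every $\alpha\in(0,1)$ and all sufficiently small $\epsilon$.

Our main result shows that what matters is that large sets have of order $d^2\log(n/d)$ boundary edges. It requires no global expansion, no vertex expansion and no regularity, and it covers constant and growing degrees together.

\begin{theorem}\label{main}
For all $\epsilon,\phi\in(0,1)$ and $\Lambda\ge1$ there are $M,\gamma>0$ such that the following holds. Let $G$ be an $n$-vertex graph of maximum degree at most $d=o(n)$. Let $p\le\min\{1-\epsilon,\Lambda/d\}$ and $h$ satisfy $p(h+1)\ge1+\epsilon$, and suppose that:
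\begin{enumerate}[(A\arabic*)]
\item $e(U,U^c)\ge h|U|$ for every $U\subseteq V$ with $|U|\le Md$;\label{A1}
\item $e(U,U^c)\ge\phi d\cdot\min\{|U|,Md\log(n/d)\}$ for every $U\subseteq V$ with $|U|\le n/2$.\label{A2}
\end{enumerate}
Then \whp{} $G[V_p]$ satisfies $|L_1|\ge\gamma pn$ and $|L_2|\le\gamma^{-1}\log(n/d)$. If moreover
\begin{enumerate}[(A\arabic*),start=3]
\item $e(U,U^c)\ge h|U|$ for every $U\subseteq V$ with $|U|\le Md\log(n/d)$,\label{A3}
\end{enumerate}
then \whp{} $|L_2|\le\frac{7\Lambda}{\epsilon^2}\log(n/d)$.
\end{theorem}

For regular graphs we can also identify the leading constants.

\begin{theorem}\label{sharp}
In the setting of Theorem~\ref{main}, let $G$ be $d$-regular and satisfy \ref{A2} and \ref{A3}.
\begin{enumerate}[(a)]
\item If $d\to\infty$, then \whp{} $y(ph)-o(1)\le\frac{|L_1|}{pn}\le y(pd)+o(1)$.
\item If $d\ge3$ and $h=(1-o(1))(d-2)$, then \whp
\[
|L_1|=(1+o(1))xn\qquad\text{and}\qquad|L_2|=(1+o(1))\frac{\log(n/d)}{I},
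\]
where $\lambda=p(d-1)$ and $I=(d-2)\log\frac{d-2}{d-1-\lambda}-\log\lambda$.
\end{enumerate}
\end{theorem}

When $d\to\infty$ we have $I=\lambda-1-\log\lambda+o(1)$. Thus in part (b) both sizes match those in a binomial random graph on $pn$ vertices. The two theorems give the conjectured scale, with (P2) removed.

\begin{corollary}\label{conj}
Let $\epsilon,c_1>0$ and $0<\alpha<\frac{\epsilon}{1+\epsilon}$. There is $M'$ such that the following holds. Let $G$ be $d$-regular with $d\to\infty$ and $d=o(n)$. Suppose that $G$ satisfies \textup{(P1)}, and that $e(U,U^c)\ge(1-\alpha)d|U|$ whenever $|U|\le M'd^2\log(n/d)$. Then for $p=\frac{1+\epsilon}d$, \whp
\[
y\big((1-\alpha)(1+\epsilon)\big)-o(1)\le\frac{|L_1|}{pn}\le y(1+\epsilon)+o(1)\qquad\text{and}\qquad|L_2|=O(\log(n/d)).
\]
If $\epsilon\le1/2$ and $\alpha\le\epsilon/3$, then \whp{} $|L_2|\le\frac{42}{\epsilon^2}\log(n/d)$.
\end{corollary}

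\begin{proof}
Take $h=(1-\alpha)d$, $\phi=1-\alpha$ and $\Lambda=1+\epsilon$. Then $ph$ is a constant greater than $1$, and \ref{A2} and \ref{A3} hold once $M'\ge\max\{M,M/c_1\}$. In the last case $ph\ge1+\epsilon/2$ and $\Lambda\le3/2$.
\end{proof}

Here are two further applications.

\paragraph{Hypercube.} Harper's inequality \cite{Harper} states that $e(U,U^c)\ge|U|(d-\log_2|U|)$ in $Q^d$. It gives \ref{A3} with $h=d-O(\log d)$. It also gives \ref{A2}, on treating $|U|\le d^4$ and $|U|>d^4$ separately. Hence for every fixed $\lambda>1$ and $p=\lambda/d$, \whp{} $|L_2|=(1+o(1))\frac{d\log2}{\lambda-1-\log\lambda}$. The bound in \cite{DKM} is $O(d/\epsilon^2)$, for $\lambda=1+\epsilon$ close to $1$.

\paragraph{Pseudo-Random Graphs.} Let $G$ be $d$-regular with $d=o(n)$ and second eigenvalue at most $\delta d$. By Claim~\ref{AM} below, Theorem~\ref{main} applies to $p=\lambda/d<1$ for all constants with $(1-\delta)\lambda>1$. If $\delta=o(1)$, then Theorem~\ref{sharp}(b) applies too.

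\medskip
The next result shows that the assumptions of Theorem~\ref{main} are tight, even for the existence of a giant.

\begin{theorem}\label{tight}
Fix $\lambda>1$ and put $p=\lambda/d$.
\begin{enumerate}[(a)]
\item For every integer $k\ge3$ there is a sequence of $d$-regular graphs, with $d\to\infty$ and $d\le\log n$, in which
\[
e(U,U^c)\ge\left(1-\tfrac1k-o(1)\right)d|U|\left(1-\tfrac{|U|}n\right)
\]
for all $U$, and $|N(U)|\ge d|U|/10$ whenever $|U|\le n^{1/3}$, and yet \whp{} $|L_1|\le(y_k+o(1))pn$. Here $y_k=1-\exp\left(-\lambda\, y\left((1-\frac1k)\lambda\right)\right)$.
\item There is a sequence of $d$-regular graphs with $d\to\infty$ which satisfies \ref{A3} with $h=(1-o(1))d$ for every constant $M$, and \ref{A2} with $\phi=\frac15$ and $M=\frac1{8\lambda^2}$, and yet \whp{} $|L_1|=o(pn)$.
\end{enumerate}
\end{theorem}

Part (b) complements \cite[Theorem 3]{DKM}, where the giant survives but $L_2$ is large. In part (a) we have $y_k=0$ when $(1-\frac1k)\lambda\le1$, so the threshold $p(h+1)=1$ cannot be lowered.

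Part (a) also shows that Conjecture 7.1 of \cite{DKM} is false as literally stated, for two reasons. First, $\alpha$ has to be small in terms of $\epsilon$: if $\epsilon=\frac1{k-1}$, then for every $\alpha>\frac{\epsilon}{1+\epsilon}$ there may be no giant at all. Second, $y_k<y(\lambda)$ for every $k$, so no fixed $\alpha>0$ forces $|L_1|=(1+o(1))xn$. For the same reason, the estimate of $|L_1|$ in Theorems 1 and 2 of \cite{DKM} needs an additional error term, such as the one in Corollary~\ref{conj}.

Since the threshold in Theorem~\ref{main} is exact, we lose nothing in applying it to line graphs. This gives a result on bond percolation.

\begin{theorem}\label{bond}
For all $\lambda>1$ and $\phi\in(0,1)$ there is $M$ such that the following holds. Let $G$ be a $d$-regular graph on $n$ vertices and let $p=\frac\lambda{d-1}<1$. Suppose that $d\ge M$ or that $G$ has girth at least $M$. Suppose also that $e(U,U^c)\ge\phi d\cdot\min\{|U|,M\log n\}$ whenever $|U|\le n/2$. Then \whp{} one component of $G_p$ has $\Omega(n)$ edges and all others have $O(\log n)$ vertices.
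\end{theorem}

The logarithmic bounds in \cite{DK1,DK2} assume global expansion, as well as almost perfect expansion up to at least logarithmic size. Krivelevich, Lubetzky and Sudakov \cite{KLS} constructed expanders of any prescribed girth with $|L_2|\ge n^{0.99}$, where the expansion constant depends on the girth. Theorem~\ref{bond} shows that this dependence is unavoidable.

Section~\ref{pre} sets up the notation and analyzes an exploration process. Sections \ref{Pmain}--\ref{Pbond} prove Theorems \ref{main}--\ref{bond} in order, and Section~\ref{end} lists what remains open.

\section{Preliminaries}\label{pre}

For $S\subseteq V$, let $N(S)$ be its external neighborhood and let $N[S]=S\cup N(S)$. For disjoint sets $A,B$, let $e(A,B)$ be the number of edges between them. We identify a component with its vertex set. Logarithms are natural, $a_+=\max\{a,0\}$, and $\EE[X;\mathcal A]$ means $\EE[X\mathbf 1_{\mathcal A}]$.

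We couple all the sets $V_t$ by giving the vertices independent uniform labels in $[0,1]$, with $V_t$ the set of vertices of label at most $t$. For $v\in V$ and $D\subseteq V$, let
\[
C^D(v)=\text{the component of $v$ in }G[(V_t\setminus D)\cup\{v\}],\qquad C(v)=C^{\emptyset}(v).
\]
Thus $v$ itself always counts as open, and it may belong to $D$. We indicate $t$ by writing $\PP_t$ and $\EE_t$.

In this section $G$ has maximum degree at most $d=o(n)$, and $t\le\min\{1-\epsilon,\Lambda/d\}$. In particular,
\begin{equation}\label{closed}
(1-t)^{-d}\le e^{\Lambda/\epsilon}.
\end{equation}
We call $t$ \textit{$(\gamma,\ell)$-good} if
\[
\EE_t\left[e^{\gamma|C(v)|};\,|C(v)|<\ell\right]\le1-\gamma\qquad\text{for every }v\in V.
\]
For such $t$, every $v$ and every $j$, we have
\begin{equation}\label{good}
\PP_t(|C(v)|\ge\ell)\ge\gamma\qquad\text{and}\qquad\PP_t(j\le|C(v)|<\ell)\le e^{-\gamma j}.
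\end{equation}

\subsection{A weighted Breadth First Search process}

To reveal $C=C(v)$, first declare the vertices of $N[v]$ \textit{discovered}. At step $i$, take the earliest discovered vertex $v_i\ne v$ that has not been queried. Let $w_i\le d-1$ be its number of undiscovered neighbors. Then query $v_i$, setting $\xi_i=1$ if it is open and $\xi_i=0$ otherwise. If $\xi_i=1$, its neighbors become discovered. Note that $w_i$ is known before $\xi_i$ is revealed.

The process stops after $T=|X|-1$ steps, where $X=N[C]$ is the final discovered set. We have
\begin{equation}\label{identities}
\sum_{i\le T}\xi_i=|C|-1,\qquad\sum_{i\le T}\xi_iw_i=T-\deg v,\qquad\sum_{i\le T}(1-\xi_i)w_i\ge e(X,X^c).
\end{equation}
The last inequality holds because every edge leaving $X$ joins a closed $v_i$ to a vertex that is never discovered.

Suppose that $\Delta_i$ is determined by $\xi_1,\dots,\xi_i$ and that $\EE[e^{\Delta_i}\mid\xi_1,\dots,\xi_{i-1}]\le1$. Then $\EE\exp(\sum_{i\le T}\Delta_i)\le1$ by optional stopping. The choice $\Delta_i=\xi_i-2t$ gives
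\begin{equation}\label{thin}
\EE_t\exp\big(|C|-2t|N[C]|\big)\le e.
\end{equation}

\subsection{Auxiliary Lemmas}

For a function $F$ on subsets of $V$, put $\nabla_zF=F(V_t\cup\{z\})-F(V_t\setminus\{z\})$. We use Russo's formula, the Efron--Stein inequality and the van den Berg--Kesten inequality in the following forms (see \cite{Grimmett,BLM}).

\begin{claim}\label{tools}
\begin{enumerate}[(i)]
\item $\frac{\mathrm d}{\mathrm dt}\EE F(V_t)=\sum_z\EE\nabla_zF$.
\item $\operatorname{Var}F(V_t)\le t(1-t)\sum_z\EE(\nabla_zF)^2$.
\item If two given sets are joined by an open path with probability $\pi$, then they are joined by $j$ vertex-disjoint open paths with probability at most $\pi^j$.
\end{enumerate}
\end{claim}

The next bound is due to Alon and Milman \cite{AM}.

\begin{claim}\label{AM}
In a $d$-regular $n$-vertex graph with second eigenvalue $\lambda_2$, every set $U$ satisfies $e(U,U^c)\ge(d-\lambda_2)|U|(1-|U|/n)$.
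\end{claim}

\subsection{General Lemmas on Component Sizes}

Benjamini and Schramm \cite{BS} bounded the critical probability of an infinite graph by $1/(h+1)$, where $h$ is the edge expansion for bond percolation and the vertex expansion for site percolation. The weights $w_i$ let us use edge expansion for site percolation as well.

\begin{lemma}\label{tilt}
Let $\ell\ge1$, and suppose that $e(U,U^c)\ge h|U|$ whenever $|U|\le(d+1)\ell$. Let $a,s,\gamma\ge0$ satisfy
\begin{equation}\label{cond}
\left(1-t+te^{\gamma-aw}\right)e^{a+s(w-h-1)}\le1\qquad\text{for }w\in\{0,d-1\}.
\end{equation}
Then $\EE_t\left[e^{\gamma(|C(v)|-1)};|C(v)|<\ell\right]\le\exp\big(-(a-s)\deg v-sh\big)$ for every $v$.
\end{lemma}

\begin{proof}
The left side of \eqref{cond} is convex in $w$, so \eqref{cond} holds on all of $[0,d-1]$. We may therefore take $\Delta_i=\gamma\xi_i+a(1-\xi_iw_i)+s(w_i-h-1)$. If $|C|<\ell$, then $|X|\le(d+1)\ell$, and \eqref{identities} gives $\sum w_i\ge T-\deg v+h(T+1)$. Hence $\sum\Delta_i\ge\gamma(|C|-1)+(a-s)\deg v+sh$ on this event.
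\end{proof}

\begin{corollary}\label{local}
Let $\ell\ge1$, and suppose that $e(U,U^c)\ge h|U|$ whenever $|U|\le(d+1)\ell$. If $t(h+1)\ge1+\delta$ with $0<\delta\le1$, then $t$ is $\left(\frac{\delta^2}{7\Lambda},\ell\right)$-good.
\end{corollary}

\begin{proof}
Take $\gamma=\frac{\delta^2}{7\Lambda}$, $a=\frac\delta{2d}$ and $s=\frac{at}{1+\delta/2}$. For $0\le w\le d$,
\[
e^{\gamma-aw}-1\le(e^\gamma-1)-(1-e^{-aw})\le\frac{7\gamma}6-\frac{aw}{1+\delta/2}.
\]
So the logarithm of the left side of \eqref{cond} is at most $\frac76\gamma t+a-s(h+1)\le\frac{\delta^2}{6d}-\frac{a\delta}3=0$. Next, $a\ge s$ and $\deg v\ge h\ge\delta/t$, so $(a-s)\deg v+sh\ge ah\ge\frac72\gamma$. Lemma~\ref{tilt} now bounds $\EE_t[e^{\gamma|C|};|C|<\ell]$ by $e^{-5\gamma/2}\le1-\gamma$.
\end{proof}

\begin{lemma}\label{gap}
Let $1\le\ell=O(\log(n/d))$, and let $W_t$ be the union of the components of $G[V_t]$ of size at least $\ell$. Then \whp
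\[
|W_t|=t\sum_{v}\PP_t(|C(v)|\ge\ell)+o(n/d).
\]
If $t$ is $(\gamma,\ell)$-good, then \whp{} no component has size in $[\gamma^{-1}\log(n/d),\ell)$.
\end{lemma}

\begin{proof}
The main term is $\EE|W_t|$. We have $0\le\nabla_z|W_t|\le1+\ell|N(z)\cap V_t|$, so $\operatorname{Var}|W_t|=O(\ell^2n/d)$ by Claim~\ref{tools}(ii), and Chebyshev's inequality applies. For $j=\gamma^{-1}\log(n/d)$, by \eqref{good}, the expected number of components with size in $[j,\ell)$ is at most $tne^{-\gamma j}/j=o(1)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{Pmain}

Throughout this section $G$ satisfies \ref{A1} and \ref{A2}, where $M\ge8/\epsilon^2$ is sufficiently large in terms of $\epsilon,\phi,\Lambda$. Set
\[
K=Md\log(n/d),\qquad\ell=\frac K{d+1},\qquad\sigma=\frac{\epsilon p}{16},\qquad p_j=p-(4-j)\sigma\quad(0\le j\le3).
\]
Then $K=o(n)$, $\ell\ge\frac M2\log(n/d)$ and $p_0(h+1)\ge1+\epsilon/2$. As $h\le d$, we have $p_0\ge\frac1{d+1}$, and so $\sigma=\Theta(1/d)$.

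We first outline the argument. The key step, Lemma~\ref{touch}, says that after deleting an arbitrary set $D$, many vertices of $D$ are still adjacent to big components of what remains. We use it twice. Applied to components of constant size, it rules out components of intermediate size. Applied to components of logarithmic size, it bounds from below the rate at which they merge as $t$ grows from $p_3$ to $p$. This avoids the union bound over partitions in the sprinkling method of Ajtai, Koml\'os and Szemer\'edi \cite{AKS}, which is where \cite{DKM} uses global expansion and loses powers of $d$.

The analogous count of `touches' with the infinite cluster is central to the work of Hutchcroft \cite{Hut} and of Diskin, Easo, Ramanan Radhakrishnan, Sudakov and Tassion \cite{DERST} on infinite transitive graphs. As in \cite{DERST}, we look for touches near a cut between $D$ and the big components. Their constants depend on the graph, whereas we need the right dependence on $d$, and we obtain it by a different, first-moment argument.

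\subsection{Every set touches big components many times}

\begin{lemma}\label{touch}
For every $\gamma\in(0,1)$ there is $c=c(\gamma,\epsilon,\phi,\Lambda)\in(0,\frac12]$, independent of $M$, with the following property. Let $r\ge p_0$ be $(\gamma,k)$-good for some $k$, and let $r+\sigma\le t\le p$. For $D\subseteq V$ put
\[
\rho=\rho(D)=\frac1n\sum_{v\notin D}\PP_r(|C^D(v)|\ge k).
\]
Then
\begin{enumerate}[(i)]
\item $\rho\ge\gamma-\frac{|D|}{cn}$;
\item $\sum_{z\in D}\PP_t(|C^D(z)|\ge ck)\ge c\rho\cdot\min\{\rho n,|D|,K\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Implicit constants in this proof depend only on $\gamma,\epsilon,\phi,\Lambda$. Let $f(v)=\PP_r(|C^D(v)|\ge k)$ and $\kappa=\gamma\epsilon/\Lambda$. Call a connected set $S\subseteq V\setminus D$ \textit{attached} if $|N(S)\cap D|\ge\kappa d|S|$. If $S$ is not attached and $v\in S$, then by \eqref{closed},
\[
\PP_r(C^D(v)=S)=(1-r)^{-|N(S)\cap D|}\,\PP_r(C(v)=S)\le e^{\gamma|S|}\,\PP_r(C(v)=S).
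\]
As $r$ is good, the sum over all such $S$ with $|S|<k$ is at most $1-\gamma$. Hence for $v\notin D$,
\begin{equation}\label{attached}
\PP\big(v\text{ lies in an attached component of }G[V_r\setminus D]\big)\ge r(\gamma-f(v)).
\end{equation}
The attached components have total size at most $e(D,V_r\setminus D)/(\kappa d)$, whose mean is at most $r|D|/\kappa$. Summing \eqref{attached} over $v\notin D$ gives $\rho n\ge\gamma(n-|D|)-|D|/\kappa$. This proves (i).

For (ii), assume $\rho>0$. Put $\theta=\gamma\rho/2$, and split $V\setminus D$ into
\[
B=\{v\notin D: f(v)\ge\theta\}\qquad\text{and}\qquad A=\{v\notin D:f(v)<\theta\}.
\]
Then $|B|\ge(\rho-\theta)n\ge\rho n/2$ and $|B^c|\ge|D|$. By \ref{A2},
\begin{equation}\label{cut}
e(B,B^c)\ge\phi d\cdot\min\{\rho n/2,|D|,K\}.
\end{equation}
Let $V'$ contain each vertex with probability $\sigma/2$, independently of everything else. Then $V_r\cup V'$ is distributed as $V_{r'}$ for some $r'\le r+\sigma/2$. For $z\in D$, let $\pi_z=\PP_{r'}(C^D(z)\cap B\ne\emptyset)$. With $\tau=\epsilon/32$, we shall prove that
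\begin{align}
\sum_{z\in D}\pi_z&=\Omega\big(e(B,B^c)/d\big),\label{reach}\\
\PP_t\big(|C^D(z)|\ge\tau k/2\big)&\ge\tfrac12\tau\theta\pi_z\qquad\text{for every }z\in D.\label{glue}
\end{align}
Together with \eqref{cut}, these imply (ii).

\medskip\noindent\textit{Proof of \eqref{reach}.} A vertex with $j$ neighbors in $B$ has a neighbor in $B\cap V'$ with probability $1-(1-\sigma/2)^j=\Omega(j/d)$. This already shows that $\sum\pi_z=\Omega(e(B,D)/d)$. It also shows that the set $A'$ of vertices of $A$ with a neighbor in $B\cap V'$ has $\EE|A'|=\Omega(e(B,A)/d)$.

Condition on $V'$. For $z\in D$, let $J_z$ count the components of $G[V_r\setminus D]$ that meet both $A'$ and $N(z)$. Each attached component $S$ that meets $A'$ contributes at least $\kappa d|S\cap A'|$ to $\sum J_z$. As $f<\gamma/2$ on $A$, \eqref{attached} yields
\[
\sum_{z\in D}\EE[J_z\mid V']\ge\kappa d\cdot\frac{r\gamma}2|A'|=\Omega(|A'|).
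\]
Let $q=\PP(J_z\ge1\mid V')$. If $q\le1/2$, then Claim~\ref{tools}(iii) in $G-D$ gives $\EE[J_z\mid V']\le\sum_{j\ge1}q^j\le2q$. If $q>1/2$, then $\EE[J_z\mid V']\le rd\le2\Lambda q$. Finally, if $J_z\ge1$, then $z$ is joined to $B$ through $(V_r\cup V')\setminus D$. Averaging over $V'$, we get $2\Lambda\sum\pi_z\ge\sum\EE J_z=\Omega(e(B,A)/d)$. Since $B^c=A\cup D$, \eqref{reach} follows.

\medskip\noindent\textit{Proof of \eqref{glue}.} Reveal the set $Y=C^D(z)$ in $V_{r'}$, and suppose it contains some $b\in B$. Conditionally on $Y$, the vertices outside $Y\cup D$ lie in $V_t$ independently. The probability is at least $t-r'\ge\sigma/2\ge\tau r$ for those in $N(Y)$, and it is $t\ge r$ for the others. So $V_t\setminus(Y\cup D)$ stochastically dominates the following set: take a fresh copy $\widetilde V$ of $V_r$, remove $Y\cup D$, and keep each remaining vertex of $N(Y)$ only with probability $\tau$.

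Let $\widetilde C$ be the set $C^D(b)$ in $\widetilde V$. With probability at least $\theta$ we have $|\widetilde C|\ge k$; fix such a $\widetilde V$. For $u\in\widetilde C\setminus Y$, follow a path in $\widetilde C$ from $u$ to $b$ until it first enters $N[Y]$. It does so at a vertex of $N(Y)$, and if that one vertex is kept, then $u$ is joined to $Y$. Thus the fraction of $\widetilde C$ that lies in $Y$ or is joined to it has mean at least $\tau$. This fraction is therefore at least $\tau/2$ with probability at least $\tau/2$, which proves \eqref{glue}.
\end{proof}

\subsection{There are no components of intermediate size}

The next proof estimates the number of touches in two ways. This device comes from \cite{Hut} and \cite[Section 2]{DERST}. In place of infinity we use a random set of green vertices, as in \cite{AB}.

\begin{lemma}\label{boot}
There is $\beta=\beta(\epsilon,\phi,\Lambda)\in(0,\frac1{16}]$, independent of $M$, such that for large $M$ and $n$, every $t\in[p_2,p]$ is $(\beta,\ell)$-good.
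\end{lemma}

\begin{proof}
By \ref{A1} and Corollary~\ref{local}, $p_0$ is $(\gamma_0,M/2)$-good with $\gamma_0=\frac{\epsilon^2}{28\Lambda}$. Let $c_0$ be the constant of Lemma~\ref{touch} for $\gamma_0$. As $K=o(n)$, the two parts of that lemma give
\begin{equation}\label{smalltouch}
\sum_{z\in D}\PP_{p_1}\big(|C^D(z)|\ge c_0M/2\big)\ge\tfrac12c_0\gamma_0|D|\qquad\text{whenever }|D|\le K.
\end{equation}
Put $\beta=\epsilon c_0\gamma_0/1024$, and let $M$ be so large that $c_0M/2\ge1+1/\beta$.

Color each vertex green independently with probability $1-e^{-\beta}$. Fix $v$, and let $C=C(v)$ in $V_t$. Let $R$ be the union of the components of $G[V_{p_1}\setminus\{v\}]$ that contain a green vertex. Put $\Psi=|N(C)\cap N(R)|$, and let $\mathcal E$ be the event that $C$ has no green vertex.

First, reveal the colors, $V_{p_1}$ and $V_t\setminus N[R]$. This determines the set $C'=C^{N[R]}(v)$ in $V_t$, and hence $Z=N(C')\cap N(R)$. The vertices of $Z$ are outside $V_{p_1}$, and they lie in $V_t$ independently with probability at least $\sigma$. On $\mathcal E$ the set $C$ avoids $N[R]$, so $C=C'$, $\Psi=|Z|$ and $Z\cap V_t=\emptyset$. Therefore
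\begin{equation}\label{twoways}
\EE\left[e^{\sigma\Psi};\mathcal E\right]\le\EE\left[e^{\sigma|Z|}(1-\sigma)^{|Z|}\right]\le1.
\end{equation}

Now reveal $C$ instead. Suppose that $|C|<\ell$, so that $D=N[C]$ has size at most $K$. The event $\mathcal E$ has conditional probability $e^{-\beta|C|}$, and the labels and colors outside $D$ are independent of both $C$ and $\mathcal E$. A vertex $z\in D$ is counted by $\Psi$ if the set $C^D(z)\setminus\{z\}$, taken in $V_{p_1}$, contains a green vertex. Any $1/\beta$ or more vertices include a green one with probability at least $1/2$. So \eqref{smalltouch} gives
\[
\sigma\,\EE[\Psi\mid C,\mathcal E]\ge\tfrac14\sigma c_0\gamma_0|D|\ge16\beta t|D|.
\]
By Jensen's inequality and \eqref{twoways},
\[
\EE_t\left[\exp\big(16\beta t|N[C]|-\beta|C|\big);|C|<\ell\right]\le1.
\]

We always have $t|N[C]|\ge t(h+1)\ge1$. Thus \eqref{thin} gives $\EE_t\exp(|C|-3t|N[C]|)\le1$, and also
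\[
(1-2\beta)\big(16\beta t|N[C]|-\beta|C|\big)+2\beta\big(|C|-3t|N[C]|\big)\ge\beta|C|+8\beta.
\]
By H\"older's inequality, $\EE_t[e^{\beta|C|};|C|<\ell]\le e^{-8\beta}\le1-\beta$.
\end{proof}

\subsection{Big components merge at a high rate}

From now on, $c$ and $\rho(\cdot)$ are those of Lemma~\ref{touch} with $\gamma=\beta$, $k=\ell$ and $r=p_2$. Put
\[
m=c\ell\le\ell/2\qquad\text{and}\qquad K'=\frac m{4p}\le K.
\]
Neither $\beta$ nor $c$ depends on $M$, so we may assume that $e^{-\beta m}\le(d/n)^2$. Call a component \textit{big} if it has at least $m$ vertices, and \textit{small} otherwise. Let $Q_t$ be the number of big components of $G[V_t]$, and define
\[
\nu(t)=\EE Q_t,\qquad\Sigma(t)=\EE\sum_{S}\rho(N[S]).
\]
Here and below, $S$ ranges over the big components of $G[V_t]$. All $o(1)$ terms are uniform in $t\in[p_3,p]$.

We show that $\nu(t)-1$ decays exponentially in $t$. This parallels the classical fact that a graph stays connected under edge sampling when its minimum cut is large compared with $p^{-1}\log n$ (see \cite{Karger}).

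\begin{lemma}\label{count}
For $t\in[p_3,p]$ we have $\nu(t)-1\le\frac3\beta\Sigma(t)+o(1)$.
\end{lemma}

\begin{proof}
Let $W=W_{p_2}$ be as in Lemma~\ref{gap}, and let $\mathcal B$ be the event that $|W|<\beta p_2n/2$. By \eqref{good} and Lemma~\ref{gap}, $\PP(\mathcal B)=o(1)$.

The event that a given set $S$ is a component of $G[V_t]$ depends only on the labels in $N[S]$. On this event, $W\setminus S$ is the union of the components of $G[V_{p_2}\setminus N[S]]$ of size at least $\ell$. Its conditional mean size is thus $p_2n\rho(N[S])$. Since the sets $S$ are disjoint,
\[
p_2n\,\Sigma(t)=\EE\sum_S|W\setminus S|\ge\EE\big[(Q_t-1)_+|W|\big]\ge\tfrac12\beta p_2n\,\EE\big[(Q_t-1)_+;\mathcal B^c\big].
\]
On the other hand, Lemma~\ref{touch}(i) gives $\beta Q_t\le\sum_S\rho(N[S])+\frac{(d+1)|V_t|}{cn}$. The last term has bounded second moment, so $\beta\,\EE[Q_t;\mathcal B]\le\Sigma(t)+o(1)$ by the Cauchy--Schwarz inequality. Adding the two estimates completes the proof.
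\end{proof}

\begin{lemma}\label{rate}
For $t\in[p_3,p]$ we have $\nu'(t)\le-\frac12cK'\big(\Sigma(t)-o(1)\nu(t)-o(1)\big)$.
\end{lemma}

\begin{proof}
For $z\in V$, consider the components of $G[V_t\setminus\{z\}]$ that are adjacent to $z$. Let $J_z$ be the number of big ones, and call $z$ \textit{bad} if the small ones have total size at least $m-1$.

We first show that bad vertices are rare. If $z$ is bad, choose a minimal family of these small components with total size at least $m-1$, and close every open neighbor of $z$ outside this family. In the resulting configuration $m\le|C(z)|<2m$. The original configuration is recovered by opening a subset of $N(z)$. Hence, by \eqref{closed} and \eqref{good},
\[
\PP(z\text{ is bad})\le\left(1+\frac t{1-t}\right)^d\PP_t(m\le|C(z)|<2m)=O(e^{-\beta m}).
\]
So the expected number of bad vertices is $O(d^2/n)=o(K')$.

Let $P$ count the pairs $(S,z)$ in which $S$ is a big component, $z\in N[S]$ and $|C^{N[S]}(z)|\ge m$. In such a pair $z\in N(S)$, and $C^{N[S]}(z)$ consists of $z$ and the components other than $S$ adjacent to it. Thus a vertex $z$ is in at most $J_z$ pairs, and if $J_z=1$, it is in a pair only when it is bad. Consequently,
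\[
P\le\sum_z\big(2(J_z-1)_++\mathbf 1_{z\text{ bad}}\big).
\]
Also $\nabla_zQ_t\le-(J_z-1)_++\mathbf 1_{z\text{ bad}}$. By Claim~\ref{tools}(i),
\begin{equation}\label{russo}
\nu'(t)\le-\tfrac12\EE P+o(K').
\end{equation}

It remains to bound $\EE P$. Conditionally on a set $S$ being a big component, its expected number of pairs is the sum in Lemma~\ref{touch}(ii) for $D=N[S]$. If $|N[S]|\ge K'$, then this sum is at least
\[
c\rho\min\{\rho n,K'\}\ge cK'(\rho-K'/n),\qquad\text{where }\rho=\rho(N[S])\le1.
\]
By \eqref{thin}, the expected number of big components with $|N[S]|<K'$ is at most $tn\,e^{1-m/2}=o(1)$. Hence $\EE P\ge cK'\big(\Sigma(t)-\nu(t)K'/n-o(1)\big)$, and the lemma follows from \eqref{russo}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $\eta>0$. By Lemmas \ref{count} and \ref{rate}, for large $n$ and $t\in[p_3,p]$,
\[
\nu'(t)\le-\tfrac18c\beta K'(\nu(t)-1)\qquad\text{whenever }\nu(t)\ge1+\eta.
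\]
In particular, once $\nu$ is at most $1+\eta$, it stays so. If $\nu$ exceeded $1+\eta$ on all of $[p_3,p]$, we would have
\[
\eta\le\nu(p)-1\le pn\exp\left(-\tfrac18c\beta K'\sigma\right)=pn\exp\left(-\frac{c^2\beta\epsilon\ell}{512}\right).
\]
The right side is $o(1)$ when $M$ is large in terms of $\epsilon,\phi,\Lambda$, a contradiction. Thus $\nu(p)\le1+o(1)$.

By \eqref{good} and Lemma~\ref{gap}, \whp{} $|W_p|\ge\beta pn/2$, and in particular $Q_p\ge1$. It follows that $\PP(Q_p\ge2)\le\nu(p)-1+\PP(Q_p=0)=o(1)$. So \whp{} $L_1=W_p$, and therefore
\begin{equation}\label{structure}
|L_1|=(1+o(1))\,p\sum_v\PP_p(|C(v)|\ge\ell)\qquad\text{and}\qquad|L_2|<\ell.
\end{equation}
Lemma~\ref{gap} improves the second bound to $|L_2|\le\beta^{-1}\log(n/d)$, so we may take $\gamma=\beta/2$. Under \ref{A3}, Corollary~\ref{local} shows that $p$ is $(\frac{\epsilon^2}{7\Lambda},\ell)$-good, and Lemma~\ref{gap} gives the final assertion.
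\end{proof}

\section{Proof of Theorem~\ref{sharp}}\label{Psharp}

We keep the notation of Section~\ref{Pmain}. By \ref{A3}, Lemma~\ref{tilt} and Corollary~\ref{local} apply with this $\ell$. Put $k=d-1$ and $\lambda=pk$. In both parts of the theorem, $\lambda\ge1+\epsilon-o(1)$.

\subsection{The size of the giant}

By \eqref{structure}, it suffices to estimate the average of $\PP_p(|C(v)|\ge\ell)$ over $v$. Let $\mathcal T$ be the cluster of an open root in the $d$-regular tree. Then $|\mathcal T|$ stochastically dominates $|C(v)|$. By Chernoff's bound, $\PP(\ell\le|\mathcal T|<\infty)\le\sum_{j\ge\ell}\PP(\mathrm{Bin}(kj,p)\le j)=o(1)$. Hence $\PP_p(|C(v)|\ge\ell)\le x/p+o(1)$, which gives the upper bounds on $|L_1|$ in (a) and (b).

Suppose that $d\to\infty$, so that $h\to\infty$. Let $\mu=p(h+1)$ and $u=\mu y(\mu)$, so that $1-e^{-u}=u/\mu$. Apply Lemma~\ref{tilt} with $\gamma=0$, $a=u/k$ and $s=a/(h+1)$. Condition \eqref{cond} is an equality at $w=0$, and at $w=k$ it reads $(1-\frac u{h+1})e^{u/(h+1)}\le1$. Thus
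\[
\PP_p(|C(v)|<\ell)\le e^{-u+o(1)}=1-y(\mu)+o(1).
\]
This proves (a), and the estimate of $|L_1|$ in (b) when $d\to\infty$.

Passing to subsequences, it remains to treat constant $d$ and $h=d-2-o(1)$. We count short cycles, as in \cite{DK2,DKM}. A set $U$ of bounded size spans at most $(1+o(1))|U|<|U|+1$ edges, so if it is connected, it contains at most one cycle. Hence for fixed $j$ and $R$, the cycles of length at most $2j+1$ are at pairwise distance greater than $2R$. As $G$ is connected, there are at most $n/R$ of them. Since $R$ is arbitrary, the ball of radius $j$ about $v$ is a tree for all but $o(n)$ vertices $v$. For these $v$, by \eqref{good},
\[
\PP_p(|C(v)|\ge\ell)\ge\PP(|\mathcal T|\ge j)-e^{-\beta j}\ge x/p-e^{-\beta j}.
\]
Letting $j\to\infty$ gives the lower bound.

\subsection{The size of the second component}

Assume the hypothesis of (b), and fix $\eta\in(0,1)$. We have $I=O(1)$ and $I\ge\lambda-1-\log\lambda\ge\epsilon^2/4$.

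\medskip\noindent\textit{Upper bound.} Apply Lemma~\ref{tilt} with
\[
\gamma=(1-\eta)I,\qquad a=\frac1k\left(\gamma+\log\frac{\lambda(k-1)}{k-\lambda}\right),\qquad s=\frac{a+p(e^\gamma-1)}{h+1}=O(k^{-2}).
\]
The choice of $s$ gives \eqref{cond} at $w=0$. At $w=k$ we have $1-p+pe^{\gamma-ak}=\frac{k-\lambda}{k-1}$. So $k$ times the logarithm of the left side of \eqref{cond} equals
\[
\gamma-I+sk(k-h-1)=-\eta I+o(1)<0.
\]
It follows that $\EE_p[e^{\gamma|C(v)|};|C(v)|<\ell]=O(1)$. As in Lemma~\ref{gap}, \whp{} no component has size in $[\gamma^{-1}\log(n/d),\ell)$. By \eqref{structure}, \whp{} $|L_2|\le\gamma^{-1}\log(n/d)$.

\medskip\noindent\textit{Lower bound.} Let $j=\lfloor(1-\eta)I^{-1}\log(n/d)\rfloor$, which is at most $\ell$ because $M\ge8/\epsilon^2$. Let $Z$ be the number of components of size exactly $j$. It suffices to show that \whp{} $Z>0$.

Take a small constant $\zeta>0$, and explore $C(v)$ with $t=(1+\zeta)/k<p$. By Corollary~\ref{local}, $\PP_t(|C(v)|\ge j)=\Omega(1)$. By Chernoff's bound, the probability of $j-1$ positive answers within $(1-\zeta)kj$ steps is $o(1)$. So with probability $\Omega(1)$, the $(j-1)$th positive answer arrives, and it does so after step $(1-\zeta)kj$.

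At that moment at most $kj+1$ vertices other than $v$ have been discovered. Hence there have been at most $(k-1)j+2$ negative answers, and at most $\zeta kj+1$ vertices await a query. Changing the probability from $t$ to $p$, and requiring the waiting vertices to be closed, we get
\[
\PP_p(|C(v)|=j)\ge\Omega(1)\left(\frac pt\right)^{j-1}\left(\frac{1-p}{1-t}\right)^{(k-1)j+2}(1-p)^{\zeta kj+1}\ge e^{-(I+O(\zeta))j}.
\]
For small enough $\zeta$, this gives $\EE Z\ge(n/d)^{\eta/2}$.

To bound the variance, let $H_z$ count the components of $G[V_p\setminus\{z\}]$ of size $j$ adjacent to $z$. Then $(\nabla_zZ)^2\le\mathbf 1_{|C(z)|=j}+H_z^2$, and double counting gives
\[
p\sum_z\PP_p(|C(z)|=j)=j\,\EE Z,\qquad(1-p)\sum_z\EE H_z\le dj\,\EE Z.
\]
Since $H_z\le|N(z)\cap V_p|$, we have $\EE H_z^2\le j\,\EE H_z+e^{-\omega(j)}=j\,\EE H_z+o(d/n)$. Claim~\ref{tools}(ii) now yields $\operatorname{Var}Z=O(j^2)\EE Z+o(1)=o((\EE Z)^2)$. Thus \whp{} $Z>0$. As $\eta$ was arbitrary, Theorem~\ref{sharp} follows.\qed

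\section{Proof of Theorem~\ref{tight}}\label{Ptight}

\subsection{The threshold $1/(h+1)$}

Fix a large integer $m\ge k$. Take a uniformly random bipartite graph with $n$ \textit{points} of degree $k$ and $kn/m$ \textit{lines} of degree $m$. As $n\to\infty$, it has the following three properties simultaneously with probability bounded away from zero.
\begin{itemize}
\item It has no $4$-cycle. The number of these is asymptotically Poisson with bounded mean (see \cite{DZ}).
\item Its second eigenvalue is at most $\sqrt k+\sqrt m$. Indeed, by \cite{BDH} it is \whp{} at most $\sqrt{k-1}+\sqrt{m-1}+o(1)$.
\item Any $j\le\sqrt n$ vertices span at most $3j/2$ edges. In the configuration model this fails with probability at most $\sum_{j\le\sqrt n}\binom{2n}{j}2^{mj}\,O(j/n)^{3j/2}=o(1)$.
\end{itemize}
For each $m$, pick such a graph with $n\ge e^{km}$, and let $m\to\infty$. Let $G$ be the graph on the points in which two points are adjacent when they share a line. It is regular of degree $d=k(m-1)\le\log n$.

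If $B$ is the incidence matrix of points and lines, then $G$ has adjacency matrix $BB^{\mathsf T}-k\,\mathrm{Id}$. So its nontrivial eigenvalues lie between $-k$ and $(1+o(1))d/k$, and Claim~\ref{AM} gives the edge expansion. By the third property, a set $U$ of at most $n^{1/3}$ points meets at least $k|U|/3$ lines, and these lines cover at least $km|U|/9$ points. Hence $|N(U)|\ge d|U|/10$.

In the exploration of $C(v)$, each queried vertex lies on a line whose points have all been discovered. Thus $w_i\le(1-\frac1k)d$. So $|C(v)|$ is dominated by the size of a branching process in which the root has $\mathrm{Bin}(d,p)$ children and every other individual has $\mathrm{Bin}((1-\frac1k)d,p)$ children. The Poisson limit of this process survives with probability $y_k$. Therefore $\PP_p(|C(v)|\ge\log n)\le y_k+o(1)$, and Lemma~\ref{gap} proves (a).\qed

\subsection{The order $d^2\log n$}

Let $d\to\infty$ with $d\le n^{1/4}$, where $n$ is a multiple of an even integer $s$ with $\frac{d^2\log n}{20\lambda^2}\le s\le\frac{d^2\log n}{10\lambda^2}$. Let $H$ be a $(d-2)$-regular graph on $s$ vertices with second eigenvalue $O(\sqrt d)$. A random regular graph has this property \whp{}, as $d=o(\sqrt s)$ \cite{BFSU}. To form $G$, arrange $n/s$ copies of $H$ in a cycle and join consecutive copies by perfect matchings.

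Suppose that $U$ has $u_i$ vertices in the $i$th copy. By Claim~\ref{AM},
\[
e(U,U^c)\ge(1-o(1))d\sum_iu_i\left(1-\frac{u_i}s\right)+\sum_i|u_i-u_{i+1}|.
\]
This gives \ref{A3}, since $d\log n=o(s)$. Now let $|U|\le n/2$. If every $u_i$ is at most $3s/4$, then the first term is at least $d|U|/5$. Otherwise, since some $u_i$ is at most $s/2$, the second term is at least $s/2$. This gives \ref{A2} with the stated constants.

Call a matching \textit{broken} if none of its edges has both ends open. This has probability $(1-p^2)^s\ge n^{-1/9}$, independently for vertex-disjoint matchings. So \whp{} every $\lceil n^{1/8}\rceil$ consecutive matchings include a broken one. Then $|L_1|=O(sn^{1/8})=o(n/d)$, which proves (b).\qed

\section{Proof of Theorem~\ref{bond}}\label{Pbond}

Bond percolation on $G$ is site percolation on its line graph, which has $nd/2$ vertices and degree $2d-2$. Choose $\epsilon=\epsilon(\lambda)$ with $\lambda\ge1+2\epsilon$ and $p\le1-\epsilon$; this is possible because $p\le\lambda/(\lfloor\lambda\rfloor+1)$. Let $M_0$ be the constant of Theorem~\ref{main} for $\epsilon$, $\phi/8$ and $\Lambda=2\lambda$. It suffices to verify \ref{A1} and \ref{A2} in the line graph. There, a set $F\subseteq E(G)$ with degrees $d_F(v)$ has edge boundary of size
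\[
\partial F=\sum_vd_F(v)\big(d-d_F(v)\big).
\]

Let $|F|\le2M_0d$. At most $2|F|d^{-2/3}$ vertices have $d_F(v)\ge d^{2/3}$, and they span at most $4M_0d^{-1/3}|F|$ edges. Every other edge of $F$ contributes at least $d-d^{2/3}$ to $\partial F$. This gives \ref{A1}, with $p(h+1)\ge1+\epsilon$, once $d\ge d_0(M_0,\lambda)$. If $d<d_0$ and $M>2M_0d_0$, then $G$ has girth at least $M$, so $F$ is a forest. In that case $\partial F\ge d|V(F)|-2|F|\ge(d-2)|F|$, and \ref{A1} holds with $h=d-2$.

Now let $|F|\le nd/4$. Put $U=\{v:d_F(v)>d/2\}$ and $b=\sum_v\min\{d_F(v),d-d_F(v)\}$. Then
\[
\partial F\ge\frac{db}2,\qquad\big|2|F|-d|U|\big|\le b,\qquad b\ge e(U,U^c).
\]
For the last inequality, an edge of the cut is counted at its end outside $U$ if it lies in $F$, and at its end in $U$ otherwise. If $b<|F|/2$, then $\frac32|F|\le d|U|\le\frac58nd$, so both $U$ and $U^c$ have at least $|F|/d$ vertices. In either case $b\ge\frac\phi2\min\{|F|,Md\log n\}$. This gives \ref{A2} when $M\ge2M_0$.\qed

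\section{Concluding Remarks}\label{end}

Theorem~\ref{main} separates two roles of expansion. Sets of size $O(d)$ make the percolation supercritical, and the cut condition \ref{A2} then forces a single giant with only logarithmic components beside it. The host graph may be far from an expander. For example, the cycle of copies of $H$ in Section~\ref{Ptight} satisfies the theorem once $s\ge Md^2\log n$, although it can be roughly bisected by deleting $2s$ edges.

We have not optimized $M$, and it would be interesting to know its true dependence on $\epsilon$. The range of $\alpha$ in Corollary~\ref{conj} is optimal, apart from its endpoint, when $1/\epsilon\ge2$ is an integer. For other small $\epsilon$, a window of width $O(\epsilon^2)$ is left undecided. Finally, \ref{A1} serves essentially only to show that $p_0$ is good at a constant scale, which suggests the following.

\begin{question}
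In Theorem~\ref{main}, can \ref{A1} be replaced by the assumption that $\PP_{(1-\epsilon)p}(|C(v)|\ge M)\ge\epsilon$ for every vertex $v$?
\end{question}

\begin{thebibliography}{99}
\small
\bibitem{AB} M. Aizenman and D. J. Barsky. Sharpness of the phase transition in percolation models. \textit{Comm. Math. Phys.} 108, 1987.
\bibitem{AKS} M. Ajtai, J. Koml\'os and E. Szemer\'edi. Largest random component of a $k$-cube. \textit{Combinatorica} 2, 1982.
\bibitem{AM} N. Alon and V. D. Milman. $\lambda_1$, isoperimetric inequalities for graphs, and superconcentrators. \textit{J. Combin. Theory Ser. B} 38, 1985.
\bibitem{BS} I. Benjamini and O. Schramm. Percolation beyond $\mathbb Z^d$, many questions and a few answers. \textit{Electron. Comm. Probab.} 1, 1996.
\bibitem{BKL} B. Bollob\'as, Y. Kohayakawa and T. \L uczak. On the evolution of random Boolean functions. In \textit{Extremal Problems for Finite Sets}, Bolyai Soc. Math. Stud. 3, 1994.
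\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \textit{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{BDH} G. Brito, I. Dumitriu and K. D. Harris. Spectral gap in random bipartite biregular graphs and applications. \textit{Combin. Probab. Comput.} 31, 2022.
\bibitem{BFSU} A. Z. Broder, A. M. Frieze, S. Suen and E. Upfal. Optimal construction of edge-disjoint paths in random graphs. \textit{SIAM J. Comput.} 28, 1998.
\bibitem{DERST} S. Diskin, P. Easo, R. Ramanan Radhakrishnan, B. Sudakov and V. Tassion. Supercritical sharpness of percolation. arXiv:2603.03257.
\bibitem{DEKK} S. Diskin, J. Erde, M. Kang and M. Krivelevich. Percolation through isoperimetry. \textit{Ann. Inst. Henri Poincar\'e Probab. Stat.}
\bibitem{DKKM} S. Diskin, M. Kang, M. Krivelevich and I. Markbreit. Combinatorial properties of the giant under supercritical percolation. arXiv:2611.24606.
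\bibitem{DKpseudo} S. Diskin and M. Krivelevich. Site percolation on pseudo-random graphs. \textit{Random Structures Algorithms} 63, 2023.
\bibitem{DKcube} S. Diskin and M. Krivelevich. Supercritical site percolation on the hypercube: small components are small. \textit{Combin. Probab. Comput.} 32, 2023.
\bibitem{DK1} S. Diskin and M. Krivelevich. Components, large and small, are as they should be I: supercritical percolation on regular graphs of growing degree. arXiv:2408.04597.
\bibitem{DK2} S. Diskin and M. Krivelevich. Components, large and small, are as they should be II: supercritical percolation on regular graphs of constant degree. arXiv:2408.04599.
\bibitem{DKM} S. Diskin, M. Krivelevich and I. Markbreit. Supercritical site percolation on regular graphs. arXiv:2603.19038.
\bibitem{DZ} I. Dumitriu and Y. Zhu. Global eigenvalue fluctuations of random biregular bipartite graphs. arXiv:2008.11760.
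\bibitem{ER} P. Erd\H os and A. R\'enyi. On the evolution of random graphs. \textit{Publ. Math. Inst. Hungar. Acad. Sci.} 5, 1960.
\bibitem{Grimmett} G. Grimmett. \textit{Percolation}. Second edition, Springer, 1999.
\bibitem{Harper} L. H. Harper. Optimal assignments of numbers to vertices. \textit{J. Soc. Indust. Appl. Math.} 12, 1964.
\bibitem{Hut} T. Hutchcroft. Transience and anchored isoperimetric dimension of supercritical percolation clusters. \textit{Electron. J. Probab.} 28, 2023.
\bibitem{Karger} D. R. Karger. Random sampling in cut, flow, and network design problems. \textit{Math. Oper. Res.} 24, 1999.
\bibitem{K16} M. Krivelevich. The phase transition in site percolation on pseudo-random graphs. \textit{Electron. J. Combin.} 23, 2016.
\bibitem{KLS} M. Krivelevich, E. Lubetzky and B. Sudakov. Asymptotics in percolation on high-girth expanders. \textit{Random Structures Algorithms} 56, 2020.
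\end{thebibliography}

\end{document}
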